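# Stable rank and projective freeness beyond bounded variation: the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi proved that weakly inverse-closed Banach algebras of functions of bounded variation have stable rank one, and are projective free if they have no nontrivial idempotents. We determine all convex gauges $\Phi$ for which this remains true with bounded $\Phi$-variation in place of bounded variation. The condition is $\sum_k t_k\Phi(1/t_k)=\infty$, where $t_0=1$ and $t_{k+1}=e^{t_k}$. The proof rests on a new theorem about polynomial hulls of nonrectifiable curves. We also construct a compact set of finite length in $\mathbb C^n$ whose polynomial hull contains a polydisc.

## 1. Introduction

Let $I=[0,1]$. We consider unital complex Banach algebras $A$ of bounded functions on $I$ that are *weakly inverse-closed*: $1-f$ is invertible whenever $\|f\|_\infty<1$. Equivalently, the Gelfand transform satisfies $|\hat f|\le\|f\|_\infty$ on the maximal ideal space $\mathfrak M(A)$.

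The algebra has *stable rank one* if $fA+gA=A$ implies that $f+cg$ is invertible for some $c\in A$. It is *projective free* if every finitely generated projective $A$-module is free. We write $\widehat K$ for the polynomial hull, $\dim$ for covering dimension, and $H^j$ for Čech cohomology with integer coefficients.

### Known results

Alexander [A1], extending work of Wermer, Bishop and Stolzenberg, proved that if $K$ is a compact subset of a continuum of finite length, then $\widehat K\setminus K$ is empty or a one-dimensional variety. From this, Brudnyi [B] deduced the following.

* If $A\cap BV$ is dense in $A$, then $\dim\mathfrak M(A)\le2$ and $H^2(\mathfrak M(A))=0$, and finitely generated projective modules split along idempotents into free ones.
* If $A\subset BV$, then $A$ has stable rank one.

I know of no extension of these results to a larger variation class. In the negative direction, Alexander [A2] found a disconnected compact set of finite length whose hull is not analytic. Jöricke [J] found Cantor sets of Hausdorff dimension one whose hulls have interior.

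### New results

A *gauge* is a convex function $\Phi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Put
$$V_\Phi(f)=\sup_{x_0<\dots<x_m}\sum_i\Phi(|f(x_{i+1})-f(x_i)|),\qquad [f]_\Phi=\inf\{c>0:V_\Phi(f/c)\le1\}.$$
The functions with $[f]_\Phi<\infty$ form the Banach algebra $BV_\Phi$, with norm $\|f\|_\infty+[f]_\Phi$. It contains $BV$. Its closed unital subalgebras are weakly inverse-closed, because $[f^m]_\Phi\le m\|f\|_\infty^{m-1}[f]_\Phi$.

Call a weakly inverse-closed algebra $A$ a *$\Phi$-algebra* if $A\cap BV_\Phi$ is dense in $A$ in the supremum norm. Define
$$t_0=1,\qquad t_{k+1}=e^{t_k},\qquad a_k=t_k\Phi(1/t_k),$$
and consider the condition
$$\sum_{k}a_k=\infty.\tag{D}$$

**Theorem A.** *If* (D) *holds, then every $\Phi$-algebra $A$ has the following properties.*

1. *$\dim\mathfrak M(A)\le2$ and $H^2(\mathfrak M(A))=0$.*
2. *For every finitely generated projective $A$-module $M$ there are orthogonal idempotents $p_1,\dots,p_m$ with sum $1$ such that each $p_jM$ is free over $p_jA$. In particular, $A$ is projective free if it has no nontrivial idempotents.*
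3. *$A$ has stable rank one.*

*If* (D) *fails, then all three statements fail for a single closed unital subalgebra $A$ of $BV_\Phi\cap C(I)$. This algebra has infinite stable rank, is not projective free, and has $\dim\mathfrak M(A)=\infty$ and $H^2(\mathfrak M(A))\ne0$.*

The case $\Phi(t)=t$ contains Brudnyi's theorems. Statement 3 does not require $A\subset BV_\Phi$, so it also covers uniform closures.

To locate the threshold, let $\log^*x=\min\{k\ge1:x\le t_k\}$ and
$$\Phi_\alpha(t)=\int_0^t(\log^*(1/s))^{-\alpha}\,ds,\qquad\alpha\ge0 .$$
Then $a_k\asymp k^{-\alpha}$, so (D) holds exactly when $\alpha\le1$. The class $BV_{\Phi_1}$ contains every function with modulus of continuity $O(t\log^*(1/t))$. One such function is $\sum_k e^{in_kx}/n_k$ with $n_k=\lceil t_k\rceil$, which is nowhere differentiable. On the other hand, (D) fails for $t^p$ with $p>1$. It also fails for gauges comparable near $0$ to $t/\log\log\cdots\log(1/t)$, with any fixed number of logarithms.

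A *$\Phi$-curve* is the image of a map $\gamma:I\to\mathbb C^n$ with $|\gamma(s)-\gamma(t)|\le C\,\Phi^{-1}(|s-t|)$ for some $C$.

**Theorem B.** *Let $n\ge2$. If* (D) *holds, then $\dim\widehat\Gamma\le2$ and $H^2(\widehat\Gamma)=0$ for every $\Phi$-curve $\Gamma\subset\mathbb C^n$. If* (D) *fails, then the hull of some $\Phi$-curve in $\mathbb C^n$ contains the unit polydisc.*

**Theorem C.** *For every $n\ge2$ there is a compact set $E\subset\mathbb C^n$ with $\mathscr H^1(E)<\infty$ whose hull contains the unit polydisc.*

The size of $E$ is optimal, since compact sets of zero length are polynomially convex [St, Theorem 1.6.2].

Alexander's theorem fails for $\Phi$-curves as soon as $\Phi(t)=o(t)$ (Remark 5.2). We replace it by Theorem 3.1, which says that fibres of the hull have zero capacity.

Several ideas are borrowed. Crossing the projected curve step by step from infinity is the classical strategy behind [A1]. Lemma 3.3 is a quantitative form of Privalov's cone construction. The reduction of $H^2$ to $\mathbb C^2$ by idempotent matrices is Brudnyi's. The last step in the proof of stable rank one is the reducibility criterion of Corach and Suárez. Repeated replacement of tori by thinner ones appears in [J], and the functions $(z/R)^m-1$ in Section 5 are modelled on the Lusin–Privalov annular functions.

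## 2. Preliminaries

By convexity, $\Phi(ct)\le c\Phi(t)$ for $0\le c\le1$. Hence $\Phi$ is superadditive, $\Phi^{-1}$ is subadditive, and $(a_k)$ is nonincreasing. Lipschitz images of $\Phi$-curves are $\Phi$-curves. The next lemma is standard.

**Lemma 2.1.** *If $F:I\to\mathbb C^n$ has coordinates in $BV_\Phi$, then $F(I)$ lies in a $\Phi$-curve.*

*Proof.* Choose $c$ with $V_\Phi(F/c)\le1$, and let $v(t)$ be the $\Phi$-variation of $F/c$ on $[0,t]$. For $s<t$ we have $|F(t)-F(s)|\le c\,\Phi^{-1}(v(t)-v(s))$. So $F=\gamma\circ v$, where $\gamma$ is Lipschitz on $v(I)\subset I$ for the metric $\Phi^{-1}(|s-t|)$. Extend each real coordinate of $\gamma$ to $I$ by McShane's theorem. ∎

We write $D(z,r)$ for an open disc and $|Y|$ for the outer Lebesgue measure of $Y\subset\mathbb R$. Superharmonic functions may be identically $+\infty$ on a component.

For compact $F\subset\mathbb C$ put $\mathcal R(F)=\log(1/\operatorname{cap}F)$, where $\operatorname{cap}$ is logarithmic capacity. We have $\operatorname{cap}F\ge|\operatorname{Im}F|/4$. For finitely many compact subsets of $\overline D(0,1/2)$,
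$$\frac1{\mathcal R(\bigcup F_i)}\le\sum_i\frac1{\mathcal R(F_i)}.\tag{1}$$
See [R, §§5.1, 5.3].

For $W\subset\mathbb C^2$, let $W^*$ be its projection to the first coordinate and let $W_z=\{w:(z,w)\in W\}$. If $W$ is compact, then $z\mapsto\mathcal R(W_z)$ is lower semicontinuous, by outer regularity of capacity. We use two theorems about a compact set $K\subset\mathbb C^2$ and its hull $X$.

* **Rossi's local maximum principle** (see [St]). If $U$ is open, then $X\cap U$ lies in the hull of $(X\cap\partial U)\cup(K\cap\overline U)$.
* **Słodkowski's theorem** [Sl]. The function $z\mapsto\mathcal R(X_z)$ is superharmonic on $\mathbb C\setminus K^*$.

**Lemma 2.2.** *Let $D$ be an open disc, and let $F$ be a compact set containing $K_z$ for all $z\in D$. Then $u_F(z)=\mathcal R(X_z\cup F)$ is superharmonic on $D$.*

*Proof.* The function $u_F$ is lower semicontinuous. Let $D'\Subset D$ be a disc, and put
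$$K'=\{(z,w):z\in\partial D',\ w\in X_z\cup F\},\qquad X'=\widehat{K'}.$$
By the maximum principle, $X'\supset\overline{D'}\times F$. So $X'$ contains the part of $K$ over $\overline{D'}$. By Rossi's principle it contains the part of $X$ over $D'$. Thus $v(z)=\mathcal R(X'_z)$ satisfies $v\le u_F$ on $D'$.

Each $z\in\partial D'$ is a peak point for polynomials on $\overline{D'}$. Hence $X'_z$ is the polynomial hull of $K'_z$ and has the same capacity. So $v=u_F$ on $\partial D'$. Since $v$ is lower semicontinuous on $\overline{D'}$ and superharmonic inside, the value of $u_F$ at the centre is at least its mean over $\partial D'$. ∎

**Lemma 2.3.** *Let $v\ge0$ be superharmonic on $D(z_0,10r)$. Suppose that $v\ge T>0$ on a compact set $E\subset D(z_0,r)$ with $|\operatorname{Im}E|\ge\alpha r>0$. Then $v\ge T\log2/\log(32/\alpha)$ on $D(z_0,3r)$.*

*Proof.* Take $z_0=0$ and $r=1$. Let $\nu$ be the equilibrium measure of $E$, and put $h(z)=\int\log(8/|z-\zeta|)\,d\nu(\zeta)$. By Frostman's theorem, $h\le\log(32/\alpha)$ everywhere. Also $h\le0$ on $|z|=9$, and $h\ge\log2$ on $D(0,3)$. The minimum principle on $D(0,9)\setminus E$ gives $v\ge Th/\log(32/\alpha)$, and this inequality also holds on $E$. ∎

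## 3. Fibres of the hull have zero capacity

**Theorem 3.1.** *Assume* (D). *Let $K\subset\mathbb C^2$ be compact, $\Gamma\subset\mathbb C^2$ a $\Phi$-curve, and $H\subset\mathbb C$ an open half-plane with $K\cap(H\times\mathbb C)\subset\Gamma$. Then $\operatorname{cap}(\widehat K)_\lambda=0$ for every $\lambda\in H\setminus\Gamma^*$.*

After a translation, a rotation and a dilation, we may assume the following for some $0<d<1/2$:

* $\lambda=0$, $H\supset\{\operatorname{Re}z<2d\}$, and $\Gamma^*\cap D(0,2d)=\emptyset$;
* $K\cup\Gamma\subset\overline D(0,1/2)^2$;
* $\Gamma=\gamma(I)$, where $\Phi(|\gamma(s)-\gamma(t)|)\le|s-t|$.

Put
$$X=\widehat K,\qquad u(z)=\mathcal R(X_z),\qquad\Pi=\{x+iy:-1\le x\le0,\ |y|\le1\}.$$
The function $u$ is positive and lower semicontinuous. It is superharmonic on $H\setminus\Gamma^*$ and equals $+\infty$ for $|z|>1/2$. We must show that $u(0)=\infty$.

We propagate lower bounds for $u$ from left to right along horizontal lines. Reaching and passing the next point of $\Gamma^*$ will cost at most seven logarithms. If $u(0)<\infty$, the curve must therefore contain infinitely many separated barriers, and (D) will show that $\gamma$ has no time to traverse them all.

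In this section the constants in $O(\cdot)$ are absolute. If $r$ is small, $L\ge2$, and
$$\Phi(r)\ge2r/L,\tag{2}$$
then cutting $I$ into $\lceil1/\Phi(r)\rceil$ equal intervals divides $\Gamma$ into at most $L/r$ consecutive pieces $\Gamma_i$. Each is a continuum of diameter at most $r$.

### 3.1. Short steps

**Lemma 3.2.** *Let $r$ be sufficiently small.*

(a) *For each $T>0$ there is $B\subset\mathbb R$ with $|B|=O(r^2)$ such that the following holds. If $z\in\Pi$, $\operatorname{Im}z\notin B$, $\operatorname{dist}(z,\Gamma^*)>11r$ and $u(z)>T$, then $u>rT$ on $\overline D(z,2r)$.*

(b) *Suppose that $L$ is sufficiently large,* (2) *holds, and $L^8\le\log(1/r)$. There is $B\subset\mathbb R$ with $|B|=O(1/L)$ such that the following holds. If $z\in\Pi$, $\operatorname{Im}z\notin B$ and $u(z)>\log^2(1/r)$, then $u>\sqrt{\log(1/r)}$ on $\overline D(z,2r)$.*

*Proof.* In (b), put $T=\log^2(1/r)$. Cover $\Pi$ by $O(r^{-2})$ closed grid squares $Q$ of side $r$ that meet it. Let $z_Q$ be the centre of $Q$, and put
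$$D_Q=D(z_Q,10r)\subset H,\qquad P_Q=\operatorname{Im}(Q\cap\{u>T\}).$$
If $z\in Q$, then $\overline D(z,2r)\subset D(z_Q,3r)$. The set $Q\cap\{u>T\}$ is $\sigma$-compact. So if $|P_Q|>\alpha r$, it contains a compact set $E$ with $|\operatorname{Im}E|\ge\alpha r$.

(a) Let $B$ be the union of the sets $P_Q$ with $|P_Q|\le r^4$. If $z\in Q$ is as in the statement, then $|P_Q|>r^4$ and $u$ is superharmonic on $D_Q$. Apply Lemma 2.3 with $\alpha=r^3$.

(b) Let $m_Q$ be the number of pieces with $\Gamma_i^*\cap D_Q\ne\emptyset$. Then $\sum m_Q=O(L/r)$. Let $B$ be the union of the sets $P_Q$ with
$$|P_Q|\le r^4+rm_Q/L^2.$$
Then $|B|=O(r^2+1/L)=O(1/L)$. Let $z\in Q$ be as in the statement, so that this inequality fails for $Q$.

If $m_Q=0$, Lemma 2.3 with $\alpha=r^3$ gives the claim.

If $m_Q\ge1$, then $|P_Q|>r/L^2$. Also $m_Q\le L^2$, because $|P_Q|\le r$. Let $F$ be the projection of these $m_Q$ pieces to the second coordinate. By (1), $\mathcal R(F)\ge L^{-2}\log(1/r)$. By (1) again, $u_F\ge\frac12L^{-2}\log(1/r)$ on $\{u>T\}$. By Lemma 2.2, $u_F$ is superharmonic on $D_Q$, and it is positive. Lemma 2.3 with $\alpha=L^{-2}$ gives, on $D(z_Q,3r)$,
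$$u\ge u_F\ge\frac{\log2\cdot\log(1/r)}{2L^2\log(32L^2)}>\frac{\log(1/r)}{L^4}\ge\sqrt{\log(1/r)}.\qquad∎$$

### 3.2. Long steps

**Lemma 3.3.** *Let $\rho$ be sufficiently small, $\Lambda=\rho^{-3}$, and $p\in[-1,0]$. Let $G:\mathbb R\to[-1,1]$ be $\Lambda$-Lipschitz, and suppose that $\Gamma^*$ misses*
$$U=\{\xi+i\eta:G(\eta)\le\xi\le p\}.$$
*For each $T>0$ there is $B$ with $|B|=O(\rho^5)$ such that the following holds. If $y\in[-1,1]\setminus B$, $G(y)\le p-\frac32\rho$ and $u(G(y)+iy)>T$, then*
$$u(p-\rho+iy)\ge T\exp(-\rho^{-10}).$$

*Proof.* Put $\kappa=\rho^5$. The set $P=\{\eta:u(G(\eta)+i\eta)>T\}$ is open. Cover $[-1,1]$ by $O(1/\kappa)$ intervals $J$ of length $\kappa$. Let $B$ be the union of the sets $P\cap J$ of measure at most $\kappa^2$.

Let $y\in J$ be as in the statement. Choose a compact set $P'\subset P\cap J$ with $|P'|\ge\kappa^2$, and put
$$E=\{G(y')+iy':y'\in P'\},\qquad z_0=p-\rho+iy.$$
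For $y'\in P'$ and $\xi+i\eta\in\overline D(z_0,\kappa)$ we have
$$\xi-G(y')\ge\rho/2-\kappa-\Lambda\kappa>2\Lambda\kappa\ge\Lambda|\eta-y'|.$$
So the convex hull of $G(y')+iy'$ and $\overline D(z_0,\kappa)$ lies in the triangle $\{G(y')+\Lambda|\eta-y'|\le\xi\le p\}$, which lies in $U$. Let $\Omega$ be the interior of the union of these convex hulls. Then $\overline\Omega\subset U$ and $E\subset\partial\Omega$.

Each convex hull contains $D(z_0,\kappa)$ and lies in $D(z_0,2)$. Hence the logarithm of its radial function about $z_0$ is $(2/\kappa)$-Lipschitz. The same is true for the supremum $R(\theta)$ of these radial functions. Thus $\partial\Omega$ is the rectifiable Jordan curve $z_0+R(\theta)e^{i\theta}$.

Let $\varphi$ map the unit disc conformally onto $\Omega$, with $\varphi(0)=z_0$. By the theorem of F. and M. Riesz, $\varphi$ is absolutely continuous on the circle and $\varphi'$ belongs to the Hardy space of exponent one. So does
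$$\psi(\zeta)=\frac{\zeta\varphi'(\zeta)}{\varphi(\zeta)-z_0},\qquad\psi(0)=1.$$
Write $\varphi(e^{it})=z_0+R(\theta(t))e^{i\theta(t)}$ with $\theta$ increasing. Almost everywhere on the circle, $\operatorname{Re}\psi=\theta'$ and $\operatorname{Im}\psi=-(\log R\circ\theta)'$. Hence $|\operatorname{Im}\psi|\le(2/\kappa)\operatorname{Re}\psi$ there, and by the Poisson formula also in the disc. It follows that $|\arg\psi|\le\pi/2-\kappa/3$.

Let $s=1+\kappa/10$, and let $m$ be normalized arc length on the circle. Then $|\arg\psi^s|\le\pi/2-\kappa/6$, so $|\psi|^s\le(7/\kappa)\operatorname{Re}\psi^s$. The mean value property and Fatou's lemma give $\int|\psi|^s\,dm\le7/\kappa$. Put $\mu=m(\varphi^{-1}E)$. By Hölder's inequality,
$$\kappa^2\le\mathscr H^1(E)\le4\pi\int_{\varphi^{-1}E}|\psi|\,dm\le\frac{28\pi}{\kappa}\,\mu^{1-1/s}.$$
Therefore $\mu\ge(\kappa^3/88)^{11/\kappa}\ge\exp(-\kappa^{-2})$. Finally, $u$ is positive and superharmonic near $\overline\Omega$ and exceeds $T$ on $E$. So $u(z_0)\ge T\mu$. ∎

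### 3.3. Passing the next point of the curve

For $z=x+iy\in\Pi$ define
$$b(z)=\min\{x'\in[x,0]:x'=0\ \text{ or }\ x'+iy\in\Gamma^*\}.$$
Call $k$ *admissible* if $a_{k+5}\ge2/t_k$.

**Proposition 3.4.** *For every sufficiently large admissible $k$ there is $B_k\subset\mathbb R$ with $|B_k|=O(1/t_k)$ such that the following holds. If $z=x+iy\in\Pi$, $y\notin B_k$ and $u(z)>t_{k+7}$, then $u>t_k$ on $D(b(z)+iy,\,1/t_{k+2})$.*

*Proof.* Put
$$L=t_k,\qquad\rho=1/t_{k+2},\qquad\Lambda=\rho^{-3},\qquad r=1/t_{k+5}.$$
Condition (2) holds at the scale $r$, and hence at the scale $5\rho$. Lemma 3.2(b) applies at both scales.

*Step 1: Lipschitz graphs.* Take the pieces $\Gamma_i$ at the scale $r$. Put $\alpha_i=\min\operatorname{Re}\Gamma_i^*$ and $J_i=\operatorname{Im}\Gamma_i^*$. The sets $J_i$ are intervals, consecutive ones intersect, and $|\alpha_{i+1}-\alpha_i|\le r$.

Let $N(\xi)$ count the indices $i$ for which $\xi$ lies in the closed interval between $\alpha_i$ and $\alpha_{i+1}$. Then $\int N\le L$. So there is a set $\mathcal P\subset[-1,0]$ of $O(1/\rho)$ points that meets every closed subinterval of length $2\rho$ and satisfies $N(p)\le L/\rho$ for $p\in\mathcal P$.

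For $p\in\mathcal P$ define the step function
$$h_p(\eta)=\max\big(\{-1\}\cup\{\alpha_i:\eta\in J_i,\ \alpha_i\le p\}\big).$$
For $-1<\xi\le p$, the set $\{h_p\ge\xi\}$ is the union of the $J_i$ with $\alpha_i\in[\xi,p]$. These indices form at most $1+N(\xi)+N(p)$ runs of consecutive integers, and each run contributes one interval. Since $h_p=-1+\int_{-1}^p\mathbf 1_{\{h_p\ge\xi\}}\,d\xi$, the pointwise variation of $h_p$ is at most
$$2(1+L+L/\rho)\le6L/\rho.$$

Let $g_p(\eta)=\sup_{\eta'}\big(h_p(\eta')-\Lambda|\eta-\eta'|\big)$. This is a $\Lambda$-Lipschitz majorant of $h_p$. Each point of $\{g_p>h_p\}$ is an endpoint of an interval across which $h_p$ changes by more than $\Lambda$ times the length. By Vitali's covering lemma,
$$|\{g_p>h_p\}|=O\big(L/(\rho\Lambda)\big)=O(L\rho^2).$$
By construction,
$$\xi+i\eta\in\Gamma^*,\ \ \xi\le p\quad\Longrightarrow\quad\xi\le g_p(\eta)+r.\tag{3}$$
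So Lemma 3.3 applies to $G_p=g_p+2r$.

*Step 2: the exceptional set.* Let $B_k$ be the union of the following sets:

* $\{g_p>h_p\}$, for $p\in\mathcal P$;
* the sets of Lemma 3.3 for $G_p$ and $T=\sqrt{t_{k+4}}$, for $p\in\mathcal P$;
* the sets of Lemma 3.2(b) at the scales $r$ and $5\rho$;
* the sets of Lemma 3.2(a) at the scale $r^2$, for $T=r^{2j}t_{k+7}$ and integers $0\le j\le r^{-2}$.

Its measure is $O(L\rho+\rho^4+1/L+r^2)=O(1/L)$.

*Step 3: propagation.* Let $z$ be as in the statement, and write $b=b(z)$. It suffices to find $z'\in\Pi$ with
$$\operatorname{Im}z'=y,\qquad|z'-(b+iy)|\le5\rho,\qquad u(z')>1/\rho.$$
Indeed, Lemma 3.2(b) at the scale $5\rho$ then gives $u>\sqrt{t_{k+1}-\log5}>t_k$ on $\overline D(z',10\rho)$, which contains $D(b+iy,\rho)$.

If $b-x\le5\rho$, take $z'=z$. Otherwise choose $p\in\mathcal P\cap[b-3\rho,b-\rho]$ and put $z'=p-\rho+iy$.

We claim that $h_p(y)\le x$. This is clear if $h_p(y)=-1$. If not, there is a point $\xi+iy\in\Gamma^*$ with $h_p(y)\le\xi\le p+r<b$, and the definition of $b$ forces $\xi<x$. Since $y\notin B_k$, we also have $G_p(y)=h_p(y)+2r$. There are two cases.

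*Case $x\le G_p(y)$.* Then $G_p(y)+iy\in\overline D(z,2r)$, so Lemma 3.2(b) gives $u(G_p(y)+iy)>\sqrt{t_{k+4}}$. Also $G_p(y)\le x+2r\le p-\frac32\rho$. By Lemma 3.3,
$$u(z')\ge\exp\big(\tfrac12e^{1/\rho}-\rho^{-10}\big)>1/\rho.$$

*Case $x>G_p(y)$.* We have $11r^2(1+\Lambda)<r$. So by (3), the segment $[z,z']$ is at distance more than $11r^2$ from $\Gamma^*$. At most $r^{-2}$ applications of Lemma 3.2(a) at the scale $r^2$ along this segment give
$$u(z')>r^{2/r^2}t_{k+7}=\exp\big(e^{1/r}-2r^{-2}\log(1/r)\big)>1/\rho.\qquad∎$$

### 3.4. Proof of Theorem 3.1

Suppose that $u(0)<\infty$. Then $u$ is finite on $D(0,2d)$ outside a polar set, and polar sets have zero length. So for some $M$, the set $Y_0=\{y\in[-d,d]:u(iy)\le M\}$ has positive measure.

Fix a large $k_0$ with $t_{k_0}>M$. Remove from $Y_0$ all the sets $B_k$ with $k\ge k_0$ admissible. If $k_0$ is large enough, the remaining set $Y$ has $|Y|>0$. For $y\in Y$ put
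$$b_k(y)=\sup\{b(x+iy):-1\le x\le0,\ u(x+iy)>t_{k+7}\},\qquad q_k(y)=b_k(y)+iy.$$
The set in braces is nonempty, because $u(-1+iy)=\infty$. The sequence $b_k(y)$ is nonincreasing in $k$.

Let $k\ge k_0$ be admissible. Proposition 3.4 gives
$$u>t_k\quad\text{on }D(q_k(y),1/t_{k+2}).\tag{4}$$
Since $u(iy)\le M$, we have $b_k(y)\ne0$. As $\Gamma^*$ is closed, it follows that $q_k(y)\in\Gamma^*$. In particular $b_k(y)\le-d$.

Let $\mathcal J=\{j\ge k_0:a_{j+12}\ge2/t_j\}$. If $j\in\mathcal J$, then both $j$ and $j+7$ are admissible. We claim that
$$|q_j(y)-q_l(y')|\ge\delta_j:=\frac1{2t_{j+9}}\qquad(j\in\mathcal J,\ \ l\ge j+7,\ \ y,y'\in Y).\tag{5}$$
This is clear if $|y-y'|\ge\delta_j$. Otherwise the point $z=b_{j+7}(y')+\delta_j+iy$ lies in $\Pi\cap D(q_{j+7}(y'),2\delta_j)$. By (4), $u(z)>t_{j+7}$. Therefore
$$b_j(y)\ge b(z)\ge b_{j+7}(y')+\delta_j\ge b_l(y')+\delta_j,$$
which proves (5).

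For $j\in\mathcal J$ let $\sigma_j=1/t_{j+12}$. Choose at least $|Y|/(6\sigma_j)$ points $y\in Y$ at mutual distances at least $3\sigma_j$. Let $U_j$ be the union of the corresponding discs $\overline D(q_j(y),\sigma_j)$, which are disjoint.

Their centres lie on $\Gamma^*$. So the first coordinate $\gamma^*$ of $\gamma$ maps an interval of length $\Phi(\sigma_j)$ into each disc. Thus
$$|(\gamma^*)^{-1}(U_j)|\ge\frac{|Y|}{6}\,a_{j+12}.$$
By (5), no point belongs to more than seven of the sets $U_j$. Hence $\sum_{j\in\mathcal J}a_{j+12}\le42/|Y|$. For the remaining $j\ge k_0$ we have $a_{j+12}<2/t_j$, which is summable. This contradicts (D). ∎

## 4. The positive parts of Theorems A and B

Assume (D) throughout this section. We use two standard facts.

* **(T1)** If $Z\subset X$ are compact metric spaces and $\dim(X\setminus Z)\le2$, then $H^3(X,Z)=0$. Hence $H^2(X)\to H^2(Z)$ is onto.
* **(T2)** If $X\subset\mathbb C^2$ is compact and polynomially convex, then $H^2(X)=0$ [St, Corollary 2.3.6].

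**Proposition 4.1.** *Let $\Gamma\subset\mathbb C^n$ be a $\Phi$-curve, and let $S$ be a compact polynomially convex set, possibly empty. Put $X=\widehat{S\cup\Gamma}$. Then $\dim(X\setminus S)\le2$. If $n=2$, then $H^2(Z)=0$ for every compact $Z$ with $S\subset Z\subset X$.*

*Proof.* The curve is covered by $O(1/\Phi(r))$ sets of diameter $O(r)$. For $r=1/t_k$ we have $r^2/\Phi(r)=1/(t_ka_k)$. By (D), this tends to $0$ along a subsequence. So $\mathscr H^2(\Gamma)=0$, and $\dim\Gamma\le1$ by Szpilrajn's theorem.

Let $x\in X\setminus(S\cup\Gamma)$. Choose a polynomial $P_0$ such that $P_0(x)$ is outside the convex hull of $P_0(S)$. Consider $P=P_0+\ell$, where $\ell$ ranges over a small ball of linear forms. For a subset of $\Gamma$ of diameter $r$, the forms $\ell$ for which $P$ takes the value $P(x)$ on that subset have volume $O(r^2)$. Since $\mathscr H^2(\Gamma)=0$, we can choose $P$ with $P(x)\in H\setminus P(\Gamma)$, where $H$ is an open half-plane missing $P(S)$.

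Apply Theorem 3.1 to the images of $S\cup\Gamma$ and $\Gamma$ under $(P,z_j)$, for $1\le j\le n$. For $\lambda\in H\setminus P(\Gamma)$, every coordinate projection of $X\cap P^{-1}(\lambda)$ has zero capacity and so is totally disconnected. Hence $X\cap P^{-1}(\lambda)$ is totally disconnected.

Thus $P$ maps a compact neighbourhood of $x$ in $X$ to the plane with zero-dimensional fibres. By Hurewicz's theorem on dimension-lowering maps, this neighbourhood has dimension at most $2$. The countable closed sum theorem gives $\dim(X\setminus S)\le2$. (See [HW] for these three theorems.) The last assertion follows from (T1) and (T2). ∎

**Proof of the positive part of Theorem B.** Let $X=\widehat\Gamma$. We know that $\dim X\le2$, and we must show that every complex line bundle $\mathcal L$ on $X$ is trivial. We adapt Brudnyi's argument.

Since $\dim X\le2$, the bundle embeds in $X\times\mathbb C^2$. So it is the range of a continuous map $e$ from $X$ to the complex homogeneous manifold of $2\times2$ idempotents of rank one. Extend $e$ to a Stein neighbourhood of $X$. By Grauert's Oka principle it is homotopic to a holomorphic map. We may therefore assume that
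$$e=\begin{pmatrix}a&b\\c&1-a\end{pmatrix},\qquad bc=a(1-a),$$
with entries holomorphic near $X$.

The first column trivializes $\mathcal L$ where $a\ne0$, and the second does so where $a\ne1$. On the overlap $b\ne0$, and the second column is $b/a$ times the first. So $\mathcal L$ is the pullback of a line bundle on $Z=(a,b)(X)\subset\mathbb C^2$.

By the Oka–Weil theorem, $Z$ lies in the hull of the $\Phi$-curve $(a,b)(\Gamma)$. Proposition 4.1 gives $H^2(Z)=0$, so $\mathcal L$ is trivial. ∎

**Proof of Theorem A(1) and (2).** Write $\mathfrak M=\mathfrak M(A)$. Let $F$ be a finite tuple from $A\cap BV_\Phi$. By Lemma 2.1 there is a $\Phi$-curve $\Gamma\supset F(I)$. The inequality $|\hat f|\le\|f\|_\infty$, applied to polynomials in $F$, shows that $\hat F(\mathfrak M)\subset\widehat\Gamma$. By Theorem B and (T1), the set $\hat F(\mathfrak M)$ has dimension at most $2$ and trivial $H^2$.

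The elements of $A\cap BV_\Phi$ separate the points of $\mathfrak M$. So $\mathfrak M$ is the inverse limit of the compact sets $\hat F(\mathfrak M)$. Both properties pass to such limits, which proves (1).

By the Novodvorskii–Taylor theorem [T], the Gelfand transform gives a bijection between isomorphism classes of finitely generated projective modules and of complex vector bundles on $\mathfrak M$. Shilov's idempotent theorem provides idempotents $p_j$ for the clopen sets on which the rank is constant. On a compact space of dimension at most $2$, a bundle of constant positive rank is the sum of a trivial bundle and a line bundle. By (1), the line bundle is trivial. This proves (2). ∎

**Proof of Theorem A(3).** Let $fA+gA=A$. We may assume that $N=\{\hat g=0\}$ is nonempty, since otherwise $g$ is invertible. Choose $\varepsilon>0$ with $\max(|\hat f|,|\hat g|)\ge3\varepsilon$ on $\mathfrak M$. Choose $f_1,g_1\in A\cap BV_\Phi$ with $\|f-f_1\|_\infty<\varepsilon$ and $\|g-g_1\|_\infty<\varepsilon$.

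The set $N_1=\{|\hat g_1|\le\varepsilon\}$ contains $N$, and $|\hat f|\ge3\varepsilon$ on it. So $\hat f$ and $\hat f_1$ are homotopic as maps $N_1\to\mathbb C\setminus\{0\}$. Put
$$Z=(\hat g_1,\hat f_1)(\mathfrak M),\qquad S=\{(z,w):|z|\le\varepsilon,\ |w|\le\|f_1\|_\infty\}.$$
The set $Z$ lies in the hull of a $\Phi$-curve, so Proposition 4.1 gives $H^2(Z\cup S)=0$. Since $H^1(S)=0$, the Mayer–Vietoris sequence shows that $H^1(Z)\to H^1(Z\cap S)$ is onto.

The coordinate $w$ has no zeros on $Z\cap S$, which is the image of $N_1$. Since $H^1$ classifies maps to $\mathbb C\setminus\{0\}$ up to homotopy, $w$ is homotopic there to the restriction of a zero-free function on $Z$. Pull this function back to $\mathfrak M$. By the Arens–Royden theorem (see [T]), there is an invertible $v\in A$ such that $\hat f/\hat v$ is null-homotopic on $N$.

The maximal ideal space of $A/\overline{gA}$ is $N$. By the same theorem, the class of $fv^{-1}$ in this quotient is an exponential. So $ve^h-f\in\overline{gA}$ for some $h\in A$. The invertible elements form an open set, so $f+cg$ is invertible for some $c\in A$. ∎

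## 5. Sharpness

Fix $n\ge2$, and let $\Delta$ be the closed unit polydisc. Write points as $(z,w)\in\mathbb C\times\mathbb C^{n-1}$, and let $\|\cdot\|$ be the maximum norm. For a large integer $k_0$ put
$$N=\lceil13t_{k_0-1}\rceil,\qquad R_{k_0}=2,\qquad R_{k+1}=R_k+1/t_k,\qquad R_\infty=\lim R_k .$$
Then $R_\infty\le3$ and $R_\infty-R_k\le2/t_k$.

Let $\zeta$ range over the $N^{n-1}$ vectors in $\mathbb C^{n-1}$ whose coordinates are $N$-th roots of unity. Define the circles
$$C_{k,\zeta}=\{(z,z\zeta):|z|=R_k\},\qquad k_0\le k\le\infty,$$
and put $C=\bigcup_\zeta C_{\infty,\zeta}$.

**Lemma 5.1.** *If $k_0$ is large, there are points $c_i\in\bigcup_{k<\infty,\,\zeta}C_{k,\zeta}$, finitely many on each circle, and numbers $s_i>0$ with $\sum s_i\le1/4$, such that $\Delta$ lies in the hull of the compact set $C\cup\bigcup_i(c_i+s_i\Delta)$.*

*Proof.* Put $\Sigma_k=\{|z|=R_k,\ \|w\|\le t_k^{-8}\}$ and $L_\zeta(z,w)=(z,w+z\zeta)$.

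Every point of $\Delta$ lies on a branched cover of the disc $|z|\le2$ given by equations $w_j^N-z^N=e_j$ with $|e_j|\le2$. Over $|z|=2$ we have $|(w_j/z)^N-1|\le2^{1-N}$. So at each such point, for some $\zeta$,
$$\|w-z\zeta\|\le2^{2-N}\le t_{k_0}^{-8}.$$
By the maximum principle, $\Delta$ lies in the hull of $\bigcup_\zeta L_\zeta\Sigma_{k_0}$.

Now fix $k\ge k_0$. Put $m=\lceil t_k^3\rceil$, $s=t_k^{-4}$ and $f(z)=(z/R_k)^m-1$. Let $z_1,\dots,z_m$ be the zeros of $f$. We claim that
$$\Sigma_k\ \text{ lies in the hull of }\ \Sigma_{k+1}\cup\bigcup_{j=1}^m\big((z_j,0)+s\Delta\big).\tag{6}$$
Let $(z^0,w^0)\in\Sigma_k$ lie in none of these polydiscs. Then $z^0$ belongs to the open set
$$\{z:|z|<R_{k+1},\ |z-z_j|>s\text{ for all }j\}.$$
Over this set consider the graph $w=w^0f(z^0)/f(z)$. It passes through $(z^0,w^0)$ and satisfies $\|w\|\le2s^2/|f(z)|$. We examine its boundary.

* If $|z-z_j|=s$, then $|f(z)|\ge ms/6$, because $ms$ is small. So $\|w\|\le12s/m\le s$.
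* If $|z|=R_{k+1}$, then $|f(z)|\ge(1+1/(3t_k))^m-1\ge2e^{8t_k}$. So $\|w\|\le t_{k+1}^{-8}$.

The maximum principle gives (6).

Apply $L_\zeta$ to (6) and iterate in $k$. The sets $L_\zeta\Sigma_k$ converge to $C_{\infty,\zeta}$. The image of each small polydisc lies in a polydisc of radius $2t_k^{-4}$ centred on $C_{k,\zeta}$. Take these as the polydiscs $c_i+s_i\Delta$. Their radii sum to
$$N^{n-1}\sum_{k\ge k_0}2\lceil t_k^3\rceil t_k^{-4}=O\big((\log t_{k_0})^{n-1}/t_{k_0}\big),$$
which is at most $1/4$ for large $k_0$. ∎

**Proof of Theorem C.** Let $E_0=4\Delta$ and $E_{j+1}=C\cup\bigcup_i(c_i+s_iE_j)$. These sets are compact and decreasing. By Lemma 5.1 and induction, $\Delta\subset\widehat{E_j}$ for all $j$. Hence $\Delta\subset\widehat E$, where $E=\bigcap E_j$.

The iterated copies of $C$ have total length at most $\frac43\mathscr H^1(C)$. For every $j$, the rest of $E$ is covered by polydiscs whose radii sum to at most $4^{1-j}$. So the rest has zero length. ∎

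### Inserting loops

Suppose we are given a continuous path $\beta$ and countably many points $c_i$ on it. We can reparametrize $\beta$ monotonically to a continuous path $\tilde\beta$ that equals $c_i$ on $I_i$, where the $I_i$ are pairwise disjoint nondegenerate closed intervals. This changes neither the image nor the $\Phi$-variation.

Let $f_i$ be continuous loops based at $0$, with $\|f_i\|_\infty\to0$. Let $\bigoplus f_i$ be the function that runs through $f_i$ on $I_i$, by an affine change of parameter, and vanishes elsewhere. It is continuous, and
$$V_\Phi\Big(\bigoplus f_i\Big)\le\sum_iV_\Phi(2f_i).\tag{7}$$
To see this, consider an increment whose endpoints do not lie in the same $I_i$. Bound it using $\Phi(|a-b|)\le\Phi(2|a|)+\Phi(2|b|)$. Each nonzero term on the right is an increment of some $2f_i$ to or from an endpoint of $I_i$.

**Proof of the negative part of Theorem B.** Assume that $\sum a_k<\infty$.

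Start with a rectifiable loop based at $0$ that covers $C$. Cut each circle $C_{k,\zeta}$ with $k<\infty$ into $\lceil t_k\rceil$ equal arcs. For each arc, insert a loop that starts on $C_{\infty,\zeta}$, goes radially to an endpoint of the arc, traverses the arc, and returns the same way. This loop has length at most $M/t_k$, with $M$ independent of $k$.

Let $f_i$ be these loops, translated to start at $0$. By (7) and the superadditivity of $\Phi$,
$$V_\Phi\Big(\frac1{2M}\bigoplus f_i\Big)\le N^{n-1}\sum_k\lceil t_k\rceil\Phi(1/t_k)<\infty.$$
We obtain a continuous loop $\beta$ based at $0$, with $[\beta]_\Phi<\infty$, that covers all the circles $C_{k,\zeta}$.

Now form $\tilde\beta$ and the intervals $I_i$ for the points $c_i$ of Lemma 5.1. The continuous loops based at $0$ with $[f]_\Phi<\infty$ form a Banach space with norm $[\cdot]_\Phi$. On it define the linear operator $\mathcal Tf=\bigoplus s_if$. By (7),
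$$V_\Phi(2\mathcal Tf)\le\sum_iV_\Phi(4s_if)\le\sum_i4s_iV_\Phi(f)\le V_\Phi(f).$$
So $\|\mathcal T\|\le1/2$, and the equation $\gamma=\tilde\beta+\mathcal T\gamma$ has a solution in this space.

The image $\Gamma$ of $\gamma$ contains $0$, $C$, and every set $c_i+s_i\Gamma$. Clearly $\Delta\subset\Gamma+\Delta$. If $\Delta$ lies in the hull of $\Gamma+4^{-j}\Delta$, then every $c_i+s_i\Delta$ lies in the hull of $\Gamma+4^{-j-1}\Delta$. By Lemma 5.1, so does $\Delta$. Letting $j\to\infty$ gives $\Delta\subset\widehat\Gamma$. Finally, $\Gamma$ lies in a $\Phi$-curve by Lemma 2.1. ∎

**Proof of the negative part of Theorem A.** For $m\ge1$, let $\gamma_m$ be the loop just constructed in $\mathbb C^{2m}$. Let $\gamma_0=\Psi(4\gamma_1)$, where
$$\Psi(\theta,\phi)=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta).$$
Let $\Gamma_m$ be the image of $\gamma_m$. Since $\Psi$ is entire, $\widehat{\Gamma_0}$ contains the real sphere $S^2$.

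Run the loops $\gamma_m$, $m\ge0$, on pairwise disjoint closed subintervals of $I$. Extend each one to $I$ by its base point. Let $A$ be the closed unital subalgebra of $BV_\Phi$ generated by all their coordinates. Then $A\subset C(I)$, so $A$ has no nontrivial idempotents.

On the $m$-th interval, each element of $A$ is a uniform limit of polynomials in $\gamma_m$. This gives a unital homomorphism $A\to C(\widehat{\Gamma_m})$ that sends the coordinates of $\gamma_m$ to the coordinate functions. So each $\widehat{\Gamma_m}$ embeds in $\mathfrak M(A)$, and $\dim\mathfrak M(A)=\infty$.

For $m\ge1$, write $\gamma_m=(z_1,\dots,z_m,w_1,\dots,w_m)$ and $g=\sum z_jw_j-1$. The row $(z_1,\dots,z_m,g)$ is unimodular. Suppose that $(z_j+h_jg)_{j\le m}$ were unimodular for some $h_j\in A$. Restrict it to the ball
$$\Big\{w=\bar z,\ \sum|z_j|^2\le1\Big\}\subset\widehat{\Gamma_m}.$$
We obtain a zero-free map from the unit ball of $\mathbb C^m$ to $\mathbb C^m$ that is the identity on the sphere. This contradicts Brouwer's theorem. So the stable rank of $A$ is infinite.

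Finally, write $\gamma_0=(x_1,x_2,x_3)$. Since $\sum x_j^2=1$, the matrix
$$\frac12\begin{pmatrix}1+x_3&x_1-ix_2\\x_1+ix_2&1-x_3\end{pmatrix}$$
is an idempotent of rank one over $A$. Its line bundle on $\mathfrak M(A)$ restricts to the Hopf bundle on $S^2$. Hence its range is projective but not free, and $H^2(\mathfrak M(A))\ne0$. ∎

**Remark 5.2.** Suppose that $\Phi(t)=o(t)$ as $t\to0$. Choose $\varepsilon_j\downarrow0$ with $\sum\Phi(\varepsilon_j)/\varepsilon_j<\infty$. Cut each circle $\{|z|=1,\ w=\varepsilon_j\}$ into $\lceil1/\varepsilon_j\rceil$ equal arcs, and attach them as loops to $\{|z|=1,\ w=0\}$. By (7), this gives a curve of bounded $\Phi$-variation in $\{|z|=1\}\subset\mathbb C^2$. Its hull contains all the discs $\{|z|\le1,\ w=\varepsilon_j\}$, so it is not a one-dimensional variety near the origin. Thus analyticity of hulls fails for every gauge with $\Phi(t)=o(t)$, whereas the algebraic conclusions of Theorem A hold exactly under (D).
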